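# Rounding at every dilution in the random-anisotropy mixed-spin Ising ferrimagnet on a triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the mixed spin-(1/2, 1/2, 1) Ising ferrimagnet on a triangular lattice in which a random fraction $p$ of the spin-1 sites loses its anisotropy $D$. Simulations reported a first-order boundary between the ferrimagnetic phases $FR_1$ and $FR_2$ up to $p_c=0.25$. We prove that $p_c=0$, in the following sense. The transition exists at $p=0$. For every $0<p<1$, the quenched free energy has a derivative in $p$ that is continuous in $T$, $D$ and $p$. At $T>0$, phases with different statistics of $S^2$ cannot coexist, and the density of $S^2$ cannot jump at a bounded correlation length. A jump at a divergent correlation length is constrained but not excluded. At $T=0$, the single jump of the pure model is replaced by infinitely many.

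**Key words:** random anisotropy, mixed-spin Ising model, rounding of first-order transitions, rigorous results

## 1. Introduction

Mixed-spin Ising models give the simplest lattice description of ferrimagnets, in which unequal moments are coupled antiferromagnetically. A single-ion anisotropy competes with the exchange, and a recurring question is whether this makes a transition discontinuous. On the square lattice, simulations of the spin-1/2 and spin-1 model show no tricritical point [1]. On the frustrated triangular lattice, Žukovič and Bobák [2] found two ferrimagnetic phases separated by a first-order line, together with a critical endpoint and a tricritical point.

De Santana, de Arruda and Godoy [3] removed the anisotropy from a random fraction $p$ of the spin-1 sites and simulated up to 11025 spins. From hysteresis loops they concluded that the first-order line survives for $p<0.25$. This conflicts with the expectation that any disorder rounds such a transition in two dimensions [4, 5]. Renormalization-group calculations [6] and simulations [7] of the random crystal-field Blume–Capel model support that expectation.

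The rigorous form of the expectation is the theorem of Aizenman and Wehr [8]. At $T>0$ it requires either a disorder law without isolated atoms or an FKG-type monotonicity (see [9, section IV]). Dario, Harel and Peled [10] obtained rates, and showed that covariant Gibbs states agree on the observable coupled to the disorder, but their disorder is Gaussian. The recent work [11] allows two-point laws but treats a monotone model. The model of [3] has a two-point law and is frustrated, so these results do not cover it. The obstacle is real: we give below a planar model whose first-order transition survives two-point disorder at every $p$.

Here we treat the model of [3] without approximation. We apply the Aizenman–Wehr strategy to the free energy of inserting one impurity, rather than to a derivative in $D$. Because $S^2$ takes only two values, this free energy determines $\langle S^2\rangle$ at the same site. That identity takes the place of monotonicity.

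Section 2 defines the model and proves two general estimates. Section 3 treats the ground states, the pure model and the diluted model. Section 4 contains the conclusions and states what remains open.

## 2. The model and methods

The sublattices $A$ and $B$ carry spins $\sigma=\pm1/2$, and the sublattice $C$ carries spins $S=0,\pm1$. In units $|J|=k_{\rm B}=1$,

$$
\mathcal H=\sum_{\langle ij\rangle}\sigma_i\sigma_j+\sum_{\langle ik\rangle}\sigma_iS_k+\sum_{\langle jk\rangle}\sigma_jS_k-\sum_kD_kS_k^2, \tag{2.1}
$$

where $i\in A$, $j\in B$, $k\in C$. Independently for each $k$, the site is an *impurity* ($D_k=0$, $\eta_k=1$) with probability $p$, and a *host* ($D_k=D$, $\eta_k=0$) otherwise. We take $D<0$, where the reported first-order lines lie, and write $n_k=S_k^2$. Thermal and sample averages are denoted by $\langle\cdot\rangle$ and $[\cdot]$.

Let $e_1,e_2$ be primitive vectors of $C$ at $60^\circ$. A cell consists of a $C$ site and the $A$ and $B$ sites displaced from it by $(e_1+e_2)/3$ and $2(e_1+e_2)/3$. The bonds joining a cell to the one at $\pm e_1$ or $\pm e_2$ have total strength $5/4$. The bond to the cell at $\pm(e_1+e_2)$ has strength $1/2$. The bonds leaving a square of $\ell\times\ell$ cells therefore carry an energy of at most $7\ell$ in absolute value.

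Let $F_L(\eta)$ be the free energy of the periodic lattice of $L\times L$ cells (the minimum energy if $T=0$), and let $f_L=[F_L]/L^2$. Cutting the lattice into squares shows that $f_L$ has a limit $f$. Both functions are concave in $D$.

We use two order parameters. The first is the density of $S^2$ on the hosts,

$$
\rho_L=-\frac1{1-p}\frac{\partial f_L}{\partial D}=[\langle n_0\rangle\mid\eta_0=0].
$$

The left and right derivatives of $f$ define $\rho^-$ and $\rho^+$ in the same way. By concavity, for $D''<D<D'$,

$$
\limsup_L\rho_L(D'')\le\rho^-(D)\le\rho^+(D)\le\liminf_L\rho_L(D'). \tag{2.2}
$$

The second is the insertion free energy of an impurity,

$$
q_k=\frac{F_L(\eta_k=0)-F_L(\eta_k=1)}{|D|},\qquad \bar q_L=[q_0]=\frac1D\frac{\partial f_L}{\partial p}. \tag{2.3}
$$

The number $q_k\in[0,1]$ is the mean of $\langle n_k\rangle$ as $D_k$ is turned from $0$ to $D$. For $T>0$ put $h=|D|/T$. Then $e^{hq_0}=\langle e^{hn_0}\rangle_{\eta_0=0}$, and since $n_0\in\{0,1\}$,

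$$
\langle n_0\rangle_{\eta_0=0}=\Psi(q_0),\qquad \Psi(y)=\frac{e^{hy}-1}{e^h-1}. \tag{2.4}
$$

The function $\Psi$ is increasing and convex, with $\Psi(0)=0$ and $\Psi(1)=1$.

Following [8], we describe coexistence by covariant states. A *phase* at $T>0$ assigns measurably to almost every infinite sample a Gibbs state, subject to two rules:

1. Translating the sample translates the state.
2. Changing $\eta$ to $\eta'$ at finitely many sites reweights the state by $\exp\{-(\mathcal H_{\eta'}-\mathcal H_\eta)/T\}$.

The limit of finite systems with a fixed boundary condition, such as $FR_1$ or $FR_2$, is a phase whenever it exists almost surely and does not depend on how the systems are centred. In a phase, free-energy differences under finite changes are defined by

$$
F(\eta')-F(\eta)=-T\ln\big\langle e^{-(\mathcal H_{\eta'}-\mathcal H_\eta)/T}\big\rangle_\eta. \tag{2.5}
$$

Rule 2 makes these differences additive. Equations (2.3) and (2.4) thus define $q_k$ in a phase as well.

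Suppose that $\eta$ and $\eta'$ differ only in a square $V$ of side $\ell$, and let $F_V$ be the free energy of the isolated square. On a periodic lattice and in a phase alike,

$$
\big|F(\eta')-F(\eta)-F_V(\eta')+F_V(\eta)\big|\le14\ell. \tag{2.6}
$$

On the periodic lattice this follows by cutting the bonds around $V$. In a phase, the average in (2.5) is an average of ratios $Z_V^\tau(\eta')/Z_V^\tau(\eta)$ over boundary spins $\tau$, and each $-T\ln Z_V^\tau$ is within $7\ell$ of $F_V$.

The next lemma is a quantitative substitute for the central limit theorem used in [8]. The idea of collecting rare fluctuations from many scales comes from [10]. We use the Efron–Stein inequality [12] in the form $\operatorname{Var}g\le\theta(1-\theta)\sum_x[(\Delta_xg)^2]$, where $g$ depends on independent Bernoulli($\theta$) variables and $\Delta_x$ is the difference in the variable $x$.

**Lemma 1.** *Let $\zeta_x$ be independent Bernoulli($\theta$) variables on a square of side $2^M$. Suppose that a function $g(\zeta)$ satisfies:*

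*(a) $[g\mid\zeta_x=1]-[g\mid\zeta_x=0]=\delta$ for every $x$;*

*(b) changing $\zeta$ in any square of side $\ell\ge1$ changes $g$ by at most $K\ell$.*

*Then, for $M\ge M_0(\theta)$,*

$$
|\delta|\le\frac{2K}{\sqrt{\theta(1-\theta)\ln M}}.
$$

*The threshold $M_0$ is bounded on compact subsets of $(0,1)$.*

*Proof.* We may assume $\delta\ge0$. Put $s=\sqrt{\theta(1-\theta)}$, $\xi_x=(\zeta_x-\theta)/s$ and $\lambda=\sqrt{\ln M}$. The products $\xi_X=\prod_{x\in X}\xi_x$ form an orthonormal basis, and $[g\xi_x]=s\delta$.

Take an integer $j$ with $M/2<j\le M$. For a dyadic square $V$ of side $2^j$, let $z_V=2^{-j}\sum_{x\in V}\xi_x$ and let $E_V$ be the event $z_V\ge\lambda$. Denote its probability by $\alpha_j$. By the Berry–Esseen theorem [13], $\alpha_j$ differs from the Gaussian tail at $\lambda$ by at most $3/(2^js)$. That tail is asymptotic to $(2\pi M\ln M)^{-1/2}$. Hence $\alpha_j\ge3/(2M)$ for $M\ge M_0(\theta)$.

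Let $m_j=[z_V\mid E_V]\ge\lambda$ and define

$$
R_V=\frac{\mathbf 1_{E_V}}{\alpha_j}-1-m_jz_V,\qquad Y_j=2^{j-M}\sum_VR_V,
$$

where the sum runs over all dyadic squares of side $2^j$. By symmetry, $R_V$ is the orthogonal projection of $\mathbf 1_{E_V}/\alpha_j$ onto the span of the $\xi_X$ with $|X|\ge2$. Therefore $[Y_j^2]=[R_V^2]\le2M/3$.

By (b), $\big|[g\mid E_V]-[g]\big|\le K2^j$, while $[gz_V]=2^js\delta$. Summing over the $4^{M-j}$ squares gives

$$
-[gY_j]\ge2^M(\lambda s\delta-K). \tag{2.7}
$$

Different scales are nearly orthogonal. Let $i<j$. The function $Y_i$ involves only sets $X$ with $|X|\ge2$ lying in a single dyadic square of side $2^i$. Inside a dyadic square of side $2^j$, the coefficient of $\xi_X$ in $Y_j$ depends only on $|X|$. Among the subsets of that square of a given size at least 2, the fraction lying in a single smaller square is at most $(4^i-1)/(4^j-1)\le4^{i-j}$. Thus $|[Y_iY_j]|\le2^{i-j}\cdot2M/3$.

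There are $N\ge M/2$ values of $j$, so $[(\sum_jY_j)^2]\le2MN\le4N^2$. The Efron–Stein inequality and (b) with $\ell=1$ give $\operatorname{Var}g\le K^24^M/4$. Summing (2.7) over $j$ and applying the Cauchy–Schwarz inequality, we obtain

$$
N2^M(\lambda s\delta-K)\le K2^MN.
$$

Hence $\lambda s\delta\le2K$. ∎

For odd $r$, let $\Lambda_r$ be the centred square of $r\times r$ cells. For a pattern $\omega$ of impurities on it, let $w_L(\omega)$ be the mean change of $F_L$ when $\eta$ is overwritten by $\omega$ on $\Lambda_r$. The same quantity is defined in any phase by (2.5).

**Lemma 2.** *For $0<p<1$, $w_L(\omega)$ converges to a limit $w(\omega)$ that is continuous in $(T,D,p)$, including at $T=0$. Every phase gives the same value $w(\omega)$.*

*Proof.* Compare the lattice of size $L$ with a second system, either a larger periodic lattice or a phase. Denote its quantities by $F'$ and $w'$. Let $M=\lfloor\log_2(L/r)\rfloor$, and tile a square $Q$ of side $r2^M$ with copies of $\Lambda_r$. In a phase, measure $F'$ relative to the sample in which all sites of $Q$ are made hosts.

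Set $\zeta_x=1$ if tile $x$ shows $\omega$, and let $\theta$ be the probability of this. Define $g=[F_L\mid\zeta]-[F'\mid\zeta]$. Translation invariance gives (a) with $\delta=(w_L-w')/(1-\theta)$.

Two values of $\zeta$ that agree outside a square of tiles can be realized by coupled samples that agree outside it. Apply (2.6) to both systems with the same coupling. The terms $F_V$ cancel, which gives (b) with $K=28r$. For large $L$, Lemma 1 yields

$$
|w_L(\omega)-w'(\omega)|\le\frac{56\,r\,(1-\theta)}{\sqrt{\theta(1-\theta)\ln M}}. \tag{2.8}
$$

The continuous functions $w_L(\omega)$ thus form a Cauchy sequence, uniformly in $T$ and $D$ and locally uniformly in $p$. Letting $L\to\infty$ in (2.8) also proves the statement about phases. ∎

## 3. Results and discussions

We begin with the ground states. Each bond belongs to two triangles and each $C$ site to six. Completing the square on each triangle $t=(i,j,k)$ gives, up to a sample-dependent constant,

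$$
\mathcal H=\sum_t\varepsilon_t,\qquad \varepsilon_t=\tfrac14(\sigma_i+\sigma_j+S_k)^2+\tfrac16\big(D_k+\tfrac32\big)(1-n_k). \tag{3.1}
$$

Call a triangle *excited* if its spins do not sum to zero. Its first term is then at least $1/4$. The unexcited triples are $(\pm\frac12,\mp\frac12,0)$, called $FR_1$, and $(\pm\frac12,\pm\frac12,\mp1)$, called $FR_2$. Two unexcited triangles that share an edge carry the same triple.

At $p=0$ the density therefore jumps from 0 to 1 at $D=-3/2$, as found in [2, 3]. Dilution breaks up this jump. The mechanism, finite clusters that flip at no cost, is known from bimodal random-field models [14, 15].

**Proposition 1.** *Let $T=0$ and $0<p<1$. The density equals 1 for $D\ge-3/2$ and has no jump at $-3/2$. It jumps at infinitely many values of $D$, which accumulate at $-3/2$ from below.*

*Proof.* For $D>-3/2$ every $\varepsilon_t$ is nonnegative, and only $FR_2$ makes them all vanish.

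Now let $D=-3/2-\kappa$ with $\kappa>0$. A ground state has $\sum\varepsilon_t\le0$. The excited triangles and the impurities with $n_k=0$ therefore number at most $4\kappa L^2$ in total. Divide the lattice into blocks of $r\times r$ cells, assigning each triangle to its $C$ vertex. A block that contains an impurity and neither kind of defect is entirely $FR_2$. Hence

$$
(1-p)(1-\rho_L)\le4r^2\kappa+(1-p)^{r^2}
$$

for $L$ a multiple of $r$. Letting $L\to\infty$, then $\kappa\to0$, then $r\to\infty$, we obtain $\rho^-(-3/2)=1$.

To construct the jumps, consider an $m\times m$ island of hosts in an infinite sea of impurities. A finite excitation of $FR_2$ has energy $U-\kappa\nu$. Here $\nu\le m^2$ counts the hosts with $S=0$, and $U$ is a nonnegative multiple of $1/4$, positive if $\nu\ge1$. The minimum $\kappa_m$ of $U/\nu$ over excitations with $\nu\ge1$ is thus positive and attained, say by $\gamma$. Filling the island with $FR_1$ shows that $\kappa_m=O(1/m)$.

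Fix $\kappa=\kappa_m$. No finite excitation has negative energy, and $\gamma$ has energy zero. Surround the island and the support of $\gamma$ by more than $4(\kappa m^2+1)$ concentric square rings of impurities, each with the triangles of its sites. Call the resulting square pattern a *tile*.

A tile is *shielded* if one of these rings is entirely $FR_2$. Its energy is then nonnegative, since the inside of that ring is a finite excitation up to spin reversal. In an unshielded tile each ring costs at least $1/4$, so the energy is at least 1.

In a ground state, an array of $b\times b$ tiles has energy at most $O(b)$, because it can be replaced by $FR_2$ at a boundary cost. For a large fixed $b$, every such array therefore contains a shielded tile. The inside of its ring has energy zero, and it can be replaced either by $FR_2$ or by $\gamma$ (spin-reversed if necessary).

Disjoint arrays occur with a positive mean density $c$. There are thus two ground states whose numbers of hosts with $n_k=1$ differ on average by at least $cL^2$. The one-sided derivatives of $f_L$ differ by at least $c$, and concavity preserves this gap in the limit. So $\rho$ jumps at every $-3/2-\kappa_m$. ∎

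We turn to positive temperatures and the special case $p=0$. The transition observed in [2] follows from a standard application of Pirogov–Sinai theory [16, 17].

**Proposition 2.** *Let $p=0$. There is $c>0$ such that, for all small $T>0$, translation-invariant $FR_1$ and $FR_2$ states coexist at some $D_c(T)=-3/2+O(e^{-c/T})$. At that point $\rho^-$ and $1-\rho^+$ are $O(e^{-c/T})$.*

*Proof.* The theory applies to small perturbations of a finite-range Hamiltonian that has finitely many periodic ground states and satisfies the Peierls condition. At low $T$ it assigns to each ground state a truncated free energy. This is continuous in the perturbation, respects the symmetries, and is within $O(e^{-c/T})$ of the energy density. Each ground state that minimizes it generates a periodic Gibbs state, in which a given spin deviates with probability $O(e^{-c/T})$.

By (3.1) and the remarks after it, the hypotheses hold at $D=-3/2$, with four ground states. Spin reversal leaves two distinct truncated free energies, whose difference is $D+3/2+O(e^{-c/T})$. It vanishes at some $D_c(T)$, where all four states are stable. Their densities lie between $\rho^-$ and $\rho^+$. ∎

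For any $p>0$ the situation changes. The following two theorems are our main results.

**Theorem 1.** *For $0<p<1$, $T\ge0$ and $D<0$, the limit $q=\lim\bar q_L$ exists and is jointly continuous in $(T,D,p)$, and $\partial f/\partial p=Dq$. For $L\ge L_0(p)$, at all temperatures,*

$$
|\bar q_L-q|\le\frac{56}{|D|\sqrt{p(1-p)\ln\lfloor\log_2L\rfloor}}. \tag{3.2}
$$

*Proof.* Take $r=1$ and let $\omega$ be an impurity. Then $\theta=p$ and $w_L=(1-p)D\bar q_L$. Lemma 2 and (2.8) give the convergence, the continuity and (3.2). Integrating (2.3) in $p$ and letting $L\to\infty$ identifies the derivative. ∎

To state the consequences for $S^2$, we measure long-range correlations just above a given $D$ by

$$
\Gamma=\lim_{r\to\infty}\ \liminf_{D'\downarrow D}\ \liminf_{L\to\infty}\ \sum_{k\notin\Lambda_r}\big[\langle n_0;n_k\rangle^2\big]. \tag{3.3}
$$

Here $\langle n_0;n_k\rangle$ is the thermal covariance on the periodic lattice at $D'$. Clearly $\Gamma=0$ if the correlation length stays bounded as $D'\downarrow D$. A uniform bound $[\langle n_0;n_k\rangle^2]\le\mathrm{const}\,|k|^{-2-\epsilon}$ is already enough.

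**Theorem 2.** *Let $0<p<1$, $T>0$ and $D<0$.*

*(a) For almost every sample, any two phases give the same joint distribution to the variables $S_k^2$.*

*(b) $\Psi(q)\le\rho^-\le\rho^+\le q$. In particular, $\rho^-\ge\Psi(\rho^+)$.*

*(c) $\rho^+-\rho^-\le\frac18e^{4h}\,\Gamma$. In particular, $f$ is differentiable in $D$ wherever $\Gamma=0$.*

*Proof.* The conditional mean $[q_0\mid\eta_{\Lambda_r}]$ is a difference of two values of $w_L$, divided by $|D|$. By Lemma 2 it converges to a function $q^{(r)}(\eta_{\Lambda_r})$ that is continuous in $D$. In every phase, the same conditional mean equals $q^{(r)}$.

(a) By martingale convergence, $q_0=\lim_rq^{(r)}$ almost surely in every phase. Two phases therefore have the same $q_k$ at all sites. Changing one site at a time, they have the same differences (2.5). So they agree on $\langle\prod_{k\in X}e^{\pm hn_k}\rangle$ for every finite $X$, with the sign $+$ at hosts and $-$ at impurities. Since $e^{\pm hn}=1+(e^{\pm h}-1)n$, induction on $|X|$ shows that they agree on every $\langle\prod_{k\in X}n_k\rangle$. These moments determine the distribution.

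(b) By (2.4), $\rho_L=[\Psi(q_0)]$. Jensen's inequality and $\Psi(y)\le y$ give

$$
\Psi(\bar q_L)\le\rho_L\le\bar q_L. \tag{3.4}
$$

Insert this in (2.2) and let $D'',D'\to D$, using the continuity of $q$.

(c) Put $u=[q_0\mid\eta_{\Lambda_r}]$. Jensen's inequality and Taylor's formula give

$$
0\le\rho_L-[\Psi(u)]\le\frac{h^2e^h}{2(e^h-1)}\,\big[(q_0-u)^2\big]. \tag{3.5}
$$

To estimate the last factor, note that flipping $\eta_k$ multiplies the Boltzmann weight by a constant times $W_k=1+(e^h-1)\tilde n_k$. Here $\tilde n_k=n_k$ at a host and $\tilde n_k=1-n_k$ at an impurity. For $k\ne0$,

$$
h\,|\Delta_kq_0|=\left|\ln\frac{\langle W_0W_k\rangle}{\langle W_0\rangle\langle W_k\rangle}\right|\le(e^h-1)^2\,|\langle n_0;n_k\rangle|,
$$

because the numerator and the denominator are both at least 1. Apply the Efron–Stein inequality to the variables outside $\Lambda_r$, and use $p(1-p)\le1/4$. Then (3.5) becomes

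$$
0\le\rho_L-[\Psi(u)]\le\tfrac18e^{4h}\sum_{k\notin\Lambda_r}\big[\langle n_0;n_k\rangle^2\big]. \tag{3.6}
$$

As $L\to\infty$, $[\Psi(u)]$ tends to $\Phi_r(D)=[\Psi(q^{(r)})]$, which is continuous in $D$. The left inequality at $D''\uparrow D$, together with (2.2), gives $\rho^-(D)\ge\Phi_r(D)$. The right inequality at $D'\downarrow D$ gives

$$
\rho^+(D)\le\Phi_r(D)+\tfrac18e^{4h}\liminf_{D'\downarrow D}\liminf_{L\to\infty}\sum_{k\notin\Lambda_r}\big[\langle n_0;n_k\rangle^2\big].
$$

Subtracting and letting $r\to\infty$ proves (c). ∎

Theorem 2 fails at $p=0$. The states of Proposition 2 have different densities, contrary to (a). They also have $\rho^-\to0$ as $T\to0$, whereas convexity gives

$$
\Psi(\rho^+)\ge1-\frac{h\,(1-\rho^+)}{1-e^{-h}}\to1,
$$

contrary to (b). Since (3.4) holds at $p=0$, the order parameter $q$ cannot be continuous there either.

The threshold for coexistence of phases with different $\langle S^2\rangle$ is therefore exactly

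$$
p_c=0.
$$

This applies to the whole phase diagram at $T>0$, including the first-order segment between the critical endpoint and the tricritical point. By the Clausius–Clapeyron relation, any first-order line that is not parallel to the $D$ axis carries a jump of $\rho$.

Part (b) involves no assumption about phases or correlations, and it is effective in the simulated range. For $|D|\le12T$, which includes $T\ge0.15$ with $|D|\le1.8$, one has $\Psi(0.95)>1/2$. For every $0<p<1$, the equilibrium density in this range cannot jump from below $1/2$ to above $0.95$.

Hysteresis at the sizes used in [3] does not contradict these results. For monotone models with weak disorder of variance $\epsilon^2$, the rounding length is $\exp\{\Theta(\epsilon^{-4/3})\}$ [11, 18]. By analogy we expect a length of order $\exp(\mathrm{const}\cdot p^{-2/3})$ here, so that small lattices would show an apparent threshold. This estimate is heuristic, and we do not prove it.

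Finally, the two values of $S^2$ are essential. Take the square-lattice Ising ferromagnet below its critical temperature, with spins $s_k=\pm1$. Attach to each site a variable $t_k=\pm1$ with a priori weights $a$ and $1-a$, where $1/2<a<1$. Couple the bimodal $D_k$ to the three-valued observable $t_k(1-s_k)/2$. Summing over $t_k$ gives each site with $s_k=-1$ the factor

$$
a\,e^{D_k/T}+(1-a)\,e^{-D_k/T}.
$$

This equals 1 both at $D_k=0$ and at $D_k=D^*=T\ln\{(1-a)/a\}$, and its derivative at $D^*$ is nonzero. At $D=D^*$ every sample is thus the zero-field Ising model, and moving $D$ applies a field of order $D-D^*$ to the hosts. The two Ising phases coexist, and $f$ has a kink at $D^*$ for every $p<1$.

## 4. Conclusions

The first-order $FR_1$–$FR_2$ transition of the mixed spin-(1/2, 1/2, 1) ferrimagnet exists in the pure model, but not up to the reported dilution $p_c=0.25$. For every $0<p<1$, the order parameter $q$ is continuous at all temperatures. At $T>0$ there is neither coexistence of phases with different statistics of $S^2$ nor a jump of its density at a bounded correlation length. At $T=0$ there are infinitely many jumps, so the restriction to $T>0$ is necessary.

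Theorems 1 and 2 use only periodicity, the boundary estimate (2.6) and the two values of $S^2$. With different constants, they hold for every periodic finite-range Ising model in two dimensions with a bimodal crystal field on spin-1 sites, whether frustrated or not.

We have not proved that $f$ is differentiable in $D$ unconditionally. Theorem 2 leaves room for a jump that obeys $\rho^-\ge\Psi(\rho^+)$ and has $\Gamma>0$, which requires a divergent correlation length on the side of larger $D$. We have also not excluded a latent heat between phases with identical statistics of $S^2$. The behaviour of the staggered magnetizations at the remaining phase boundaries is open.

## References

1. Selke W., Oitmaa J., J. Phys.: Condens. Matter, 2010, **22**, 076004.
2. Žukovič M., Bobák A., Phys. Rev. E, 2015, **91**, 052138.
3. De Santana E. S., de Arruda A. S., Godoy M., Condens. Matter Phys., 2023, **26**, 23601.
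4. Imry Y., Ma S.-k., Phys. Rev. Lett., 1975, **35**, 1399; Imry Y., Wortis M., Phys. Rev. B, 1979, **19**, 3580.
5. Hui K., Berker A. N., Phys. Rev. Lett., 1989, **62**, 2507.
6. Branco N. S., Boechat B. M., Phys. Rev. B, 1997, **56**, 11673.
7. Vatansever E., Vatansever Z. D., Theodorakis P. E., Fytas N. G., Phys. Rev. E, 2020, **102**, 062138.
8. Aizenman M., Wehr J., Commun. Math. Phys., 1990, **130**, 489.
9. Aizenman M., Greenblatt R. L., Lebowitz J. L., J. Math. Phys., 2012, **53**, 023301.
10. Dario P., Harel M., Peled R., Quantitative disorder effects in low-dimensional spin systems, arXiv:2101.01711.
11. Su Z.-Y., Sun X., The rounding length of the planar random-bond Potts model, arXiv:2612.07742.
12. Efron B., Stein C., Ann. Statist., 1981, **9**, 586.
13. Feller W., An Introduction to Probability Theory and Its Applications, Vol. 2, Wiley, New York, 1971, section XVI.5.
14. Bruinsma R., Aeppli G., Phys. Rev. Lett., 1983, **50**, 1494.
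15. Greenblatt R. L., Effects of Quenched Randomness on Classical and Quantum Phase Transitions, Ph.D. thesis, Rutgers University, 2010, arXiv:1006.0151.
16. Pirogov S. A., Sinai Ya. G., Theor. Math. Phys., 1975, **25**, 1185; 1976, **26**, 39.
17. Zahradník M., Commun. Math. Phys., 1984, **93**, 559.
18. Ding J., Wirth M., Correlation length of the two-dimensional random field Ising model via greedy lattice animal, arXiv:2011.08768.
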